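\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{prec}
\DeclareMathOperator{\vol}{vol}
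\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{Jump sets over an arbitrary base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pagano described the filtered module of principal units of a $p$-adic field by a jump set, and proved a mass formula for the jump sets of the totally ramified extensions of $\Q_{p^f}(\zeta_p)$. We prove a mass formula over every $p$-adic base field $K$ and in every degree. This answers his question of which jump sets occur above $K$. The formula is expressed through the valuations of the minors of a matrix attached to a root of unity. The $1\times1$ minors record the jump set of the base, and an example shows that they do not suffice. The main tool, valid over every local field, is an exact formula for the probability that a random totally ramified extension has a point in a given polydisc. The same method extends Pagano's mass formula to all Lubin--Tate groups.
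\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we determine how the unit filtration is distributed among the totally ramified extensions of an arbitrary $p$-adic field. We begin with three questions raised by the work of Pagano \cite{Pagano}, and then state our results as answers to them.

\subsection{Three questions}
Let $K$ be a local field whose residue field has characteristic $p$ and cardinality $q$. Fix an algebraic closure $\Kb$, with valuation $v$ normalized by $v(K^*)=\Z$. Let $\Sigma_d(K)$ be the set of subfields $L\subset\Kb$ that are separable and totally ramified of degree $d$ over $K$. For such a field write $v_L=dv$, let $\mathfrak D_{L/K}$ be the different, and put
\[
c(L/K)=v_L(\mathfrak D_{L/K})-d+1,\qquad \mu_{d,K}(L)=\tfrac1d\,q^{-c(L/K)}.
\]
Serre's mass formula \cite{SerreMass} says that $\mu_{d,K}$ is a probability measure on $\Sigma_d(K)$. It gives an isomorphism class the mass $q^{-c(L/K)}/|\Aut_K(L)|$ used in \cite{Pagano}.

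\subsubsection{Principal units}
Let $e$ be a positive multiple of $p-1$. Put
\[
e^*=\frac{pe}{p-1},\qquad \rho(i)=\min\{pi,i+e\},\qquad T^*=\{1\le i<e^*:p\nmid i\}\cup\{e^*\}.
\]
A \emph{jump set} (an extended jump set in the language of \cite{Pagano}) is a subset $I\subseteq T^*$ with a strictly decreasing map $\beta:I\to\Z_{\ge1}$ such that $i\mapsto\rho^{\beta(i)}(i)$ is strictly increasing. It is \emph{admissible} if $I\ne\emptyset$ and $\rho^{\beta(\min I)}(\min I)=e^*$.

Let $L$ be a finite extension of $\Q_p$ with ramification index $e$ and residue degree $f$, and let $U_\bullet(L)$ be the $\Z_p$-module $U_1(L)$ with its filtration by higher unit groups. If $\zeta_p\notin L$, then $U_\bullet(L)$ is determined by $p,e,f$. If $\zeta_p\in L$, it is classified by these numbers together with an admissible jump set $(I_L,\beta_L)$ \cite[Theorems 1.2, 1.5, 1.6]{Pagano}. Pagano's mass formula \cite[Theorem 1.7]{Pagano} gives the distribution of $(I_L,\beta_L)$ under $\mu_{d,K}$ for the base $K=\Q_{p^f}(\zeta_p)$. It is the distribution of the orbit of a Haar-random admissible vector in a free filtered module.

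\medskip
\textbf{Question (1).} Let $K/\Q_p$ be any finite extension. What is the mass of the $L\in\Sigma_d(K)$ with a given jump set, and which jump sets occur?

\medskip
The second half is asked in \cite[\S1.3 and \S12]{Pagano}. It is settled there for $p\nmid d$, while for $p\mid d$ only necessary conditions are obtained. Extensions with a larger residue field are covered by replacing $K$ with an unramified extension.

\subsubsection{Invariants of the base}
The conditions in \cite[\S12]{Pagano} involve only the jump set of $K$. This suggests the next question.

\medskip
\textbf{Question (2).} Does the answer to question (1) depend only on $U_\bullet(K)$ and $d$?

\subsubsection{Formal groups}
The points of a Lubin--Tate group also form a filtered module with a jump set. The following is proposed in \cite[\S1.3]{Pagano}.

\medskip
\textbf{Question (3).} Do the realization theorem and the mass formula of \cite{Pagano} extend to Lubin--Tate groups?

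\subsection{Minors and masses}
\subsubsection{Answer to question (1)}
Let $K/\Q_p$ be finite, and put $e=d\,v(p)$ and $e^*=pe/(p-1)$. For $u\in U_1(K)$ and $L\in\Sigma_d(K)$ define the \emph{depths}
\[
g_n(u,L)=\sup_{y\in L}v_L(y^{p^n}-u)\qquad(n\ge1).
\]
The jump set of $L$ is encoded in the depths of its $p$-power roots of unity. We first find the joint distribution of the depths of any $u$. For a sequence $t$ of rational numbers with $e^*>t_1\ge\dots\ge t_N>0$, put
\[
\Phi_{d,K}(u;t)=\mu_{d,K}\{L: g_n(u,L)\ge t_n\text{ for }1\le n\le N\}.
\]

Fix a uniformizer $\pi$ of $K$ and a compatible system of roots $\pi^{1/p^w}$. The field $K_w=K(\pi^{1/p^w})$ has as a $K$-basis the powers $\pi^a$ with $a=\sum_{b=1}^wa_bp^{-b}$ and $a_b\in\{0,\dots,p-1\}$. Define $K$-linear operators $\partial_1,\dots,\partial_w$ on $K_w$ by
\[
\partial_b(\pi^a)=a_b\pi^a.
\]
Choose $w$ and $\xi_1,\dots,\xi_N\in K_w$ with
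\begin{equation}\label{eq:xi}
d\,v(\xi_n^{p^n}-u)\ge t_1\qquad(1\le n\le N).
\end{equation}
Lemma \ref{lem:roots} constructs such elements. If $t_1\le e$ and $u=\sum[c_i]\pi^i$ is the Teichm\"uller expansion, one may take $w=N$ and $\xi_n=\sum[c_i^{1/p^n}]\pi^{i/p^n}$. Form the $N\times w$ matrix
\[
Z=(\partial_b\xi_n)_{n,b}.
\]
For $S\subseteq\{1,\dots,N\}$ let $\nu(S)$ be the least valuation of an $|S|\times|S|$ minor of $Z$ with set of rows $S$. Here $\nu(\emptyset)=0$, and $\nu(S)=\infty$ if there is no such non-zero minor.

\begin{theorem}\label{thm:depths}
Define $k_1,k_2,\dots$ by
\begin{equation}\label{eq:minors}
k_1+\dots+k_b=\max_{|S|\le b}\Big(\sum_{n\in S}\frac{t_n}{dp^n}-\nu(S)\Big)\qquad(b\ge1),
\end{equation}
and let $r=\ord_p(d)$. Then $\Phi_{d,K}(u;t)=0$ if $k_{r+1}>0$, and otherwise
\[
\Phi_{d,K}(u;t)=\prod_{b=1}^rq^{\lceil dk_b\rceil-\lceil pdk_b\rceil}.
\]
\end{theorem}

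To pass to jump sets, choose compatible roots of unity $\zeta_{p^j}$, and put $K^{(j)}=K(\zeta_{p^j})$ and $d_j=d/[K^{(j)}:K]$. The mass of the fields containing $\zeta_{p^j}$ is
\[
\theta_j=\frac{q^{-d_j\,c(K^{(j)}/K)}}{[K^{(j)}:K]}
\]
if $K^{(j)}/K$ is totally ramified of degree dividing $d$, and is $\theta_j=0$ otherwise (Lemma \ref{lem:tower}). Suppose that $p-1\mid e$, and let $(I,\beta)$ be admissible. Put
\[
s=\min\beta,\qquad N=\ord_p(e)+1-s,\qquad
\gamma_n=\min\{p^{\beta(i)-s}i:\ i\in I,\ \beta(i)<n+s\}.
\]
For $J\subseteq I\setminus\{\min I\}$ and $1\le n\le N$, put $t^J_n=\gamma_n+\frac12$ if $n+s-1\in\beta(J)$, and $t^J_n=\gamma_n-\frac12$ otherwise. Finally let
\[
\mu_J=\begin{cases}
\theta_s\,\Phi_{d_s,K^{(s)}}(\zeta_{p^s};\,t^J_1,\dots,t^J_N)&\text{if }e^*\notin J,\\[2pt]
\theta_{s+1}\,\Phi_{d_{s+1},K^{(s+1)}}(\zeta_{p^{s+1}};\,t^J_2/p,\dots,t^J_N/p)&\text{if }e^*\in J.
\end{cases}
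\]
We read $\mu_J$ as $0$ when the factor $\theta$ vanishes, and $\Phi$ as $1$ for an empty sequence. Each $\mu_J$ is given in closed form by Theorem \ref{thm:depths}. Our main result is the following.

\begin{theorem}[Mass formula over an arbitrary base]\label{thm:main}
For every finite extension $K/\Q_p$, every $d$ with $p-1\mid d\,v(p)$, and every admissible $(I,\beta)$,
\[
\mu_{d,K}\{L:\zeta_p\in L,\ (I_L,\beta_L)=(I,\beta)\}=\sum_{J\subseteq I\setminus\{\min I\}}(-1)^{|J|}\mu_J.
\]
\end{theorem}

The fields not containing $\zeta_p$ have mass $1-\theta_1$, so this gives the whole distribution of $U_\bullet(L)$. It also decides which jump sets occur.

\begin{corollary}\label{cor:occur}
The jump set $(I,\beta)$ belongs to some $L\in\Sigma_d(K)$ if and only if the sum in Theorem \ref{thm:main} is non-zero. If $q\ge2|I|$, this holds if and only if $\mu_\emptyset\ne0$ and $\mu_{\{i\}}\ne\mu_\emptyset$ for all $i\in I\setminus\{\min I\}$.
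\end{corollary}

\subsubsection{Answer to question (2)}
The number $\nu(\{n\})$ is the valuation of the distance from $\xi_n$ to $K$. Consequently $p^n\nu(\{n\})=g_n(u,K)$ as soon as either side is less than $t_1/d$. For a root of unity $u$, the $1\times1$ minors therefore record the jump set of the base. Theorem \ref{thm:depths} uses minors of size up to $\ord_p(d)+1$, and these carry more information. The answer to question (2) is negative already for $d=p$.

\begin{theorem}\label{thm:example}
Let $p$ be odd. There are totally ramified extensions $K_+$ and $K_-$ of $\Q_p(\zeta_p)$ of degree $p^2$, with $U_\bullet(K_+)\simeq U_\bullet(K_-)$, and a jump set that occurs in $\Sigma_p(K_+)$ but not in $\Sigma_p(K_-)$.
\end{theorem}

\subsubsection{Answer to question (3)}
Let $E$ be a local field of any characteristic, with ring of integers $R$ and uniformizer $\varpi$. Let $\mathcal F$ be a Lubin--Tate group for $\varpi$ \cite{LT}. Let $K$ be obtained from the unramified extension of $E$ of degree $f$ by adjoining the $\varpi$-torsion of $\mathcal F$. For $L\in\Sigma_d(K)$ the filtered $R$-module $\mathcal F(\mm_L)$ has an admissible jump set. Admissible jump sets correspond to orbits of \emph{admissible vectors} in a free filtered module $\MM$; these notions are recalled in Section \ref{sec:jump}.

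\begin{theorem}\label{thm:LT}
For every admissible $(I,\beta)$, the mass of the $L\in\Sigma_d(K)$ for which $\mathcal F(\mm_L)$ has jump set $(I,\beta)$ equals the relative Haar measure of the corresponding orbit in the set of admissible vectors. In particular every admissible jump set occurs.
\end{theorem}

For $E=\Q_p$ and $\varpi=p$ we recover \cite[Theorems 1.6 and 1.7]{Pagano}, with a different proof of the mass formula.

\subsection{Further results and questions}
A lower bound on $g_n(u,L)$ says that $L$ meets a disc around $u^{1/p^n}$. Behind the mass formulas above is a result about arbitrary polydiscs
\[
\DD=\{y\in\Kb^N: v(y_n-\xi_n)\ge m_n\text{ for }1\le n\le N\},\qquad \xi\in\Kb^N,\ m\in\Q^N.
\]
Say that $L$ \emph{meets} $\DD$ if $L^N\cap\DD\ne\emptyset$, and that $\DD$ is \emph{stable} if it is preserved by $\Aut(\Kb/K)$. For $P\in K[X_1,\dots,X_N]$ put
\[
\osc(P)=\min_{y\in\DD}v(P(y)-P(\xi)).
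\]
Call $P$ \emph{rigid} if $\osc(P)>v(P(\xi))$, and in that case put $\pr(P)=\osc(P)-v(P(\xi))$. For $b\ge1$ define
\[
k_b(\DD)=\sup\{\pr(P): P\text{ rigid},\ v(P(\xi))\notin p^{1-b}\Z\},
\]
with $\sup\emptyset=0$. None of this depends on the choice of the centre $\xi\in\DD$.

\begin{theorem}\label{thm:polydisc}
Let $K$ be any local field, let $\DD$ be a stable polydisc, and put $k_b=k_b(\DD)$ and $r=\ord_p(d)$. Then
\[
\mu_{d,K}\{L: L\text{ meets }\DD\}=\prod_{b=1}^rq^{\lceil dk_b\rceil-\lceil pdk_b\rceil}
\]
if $k_{r+1}=0$, and this mass is $0$ otherwise.
\end{theorem}

Stability is no restriction. If $K'$ is the field of definition of an arbitrary polydisc $\DD$, then every field meeting $\DD$ contains $K'$, and Lemma \ref{lem:tower} moves the base to $K'$. So the mass is always either $0$ or $q^{-c}/[K':K]$ for an integer $c\ge0$.

Two problems are not treated here. Theorem \ref{thm:polydisc} applies to Lubin--Tate groups over any base, but we prove the formula \eqref{eq:minors} by minors only for the multiplicative group. We also do not determine the joint distribution of the jump set and the discriminant.

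\subsection{Comparison with the literature}
The closest earlier work is \cite{Pagano}, whose classification of filtered modules we use. As explained there, the invariant $(I_L,\beta_L)$ first appeared in work of Miki \cite{Miki}. Pagano proves his mass formula with a Markov process on Eisenstein polynomials. We return instead to Serre's Jacobian computation \cite{SerreMass}, and apply it to a system of equations in which our conditions become linear. The system is produced by a division process modelled on MacLane's key polynomials \cite{MacLane}. The tower $K_w$ was used by Le Borgne \cite{LeBorgne} to find the optimal constant in the Ax--Sen--Tate theorem, and we need that constant.

The depths are close relatives of the indices of inseparability studied by Heiermann \cite{Heiermann}. Keating \cite{Keating} bounds these indices in towers and proves equality when a certain minimum is attained only once. He also recalls that the indices of the two steps need not determine those of the tower. Theorem \ref{thm:example} is a phenomenon of a similar kind, and the minors in \eqref{eq:minors} account for all such cancellations in our problem. Other refinements of Serre's formula, by Galois closure, ramification polygon or prescribed norms, are in \cite{Dalawat,Sinclair,Monnet}.

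\section{Jump sets and depths}\label{sec:jump}
This section expresses the jump set through the depths of torsion elements, in the generality needed for Theorem \ref{thm:LT}.

Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\F_Q$. Let $f\ge1$, and let $e$ be a positive multiple of $Q-1$. Define $e^*$, $\rho$, $T^*$ and jump sets as in the introduction, with $Q$ in place of $p$. If $\rho(i)\le e^*$, then $\rho(i)=Qi$. So an admissible jump set satisfies $e^*=Q^{\beta(\min I)}\min I$ with $Q\nmid\min I$. In particular $\min I$ and $\beta(\min I)$ depend only on $Q$ and $e$.

Let $\MM$ be the free $R$-module with basis $\ee_{i,j}$, where $i\in T^*$ and $1\le j\le f$, except that only $j=1$ is allowed for $i=e^*$. Its rank is $fe+1$. Filter it by the weight
\[
\wt\Big(\sum x_{i,j}\ee_{i,j}\Big)=\min_{x_{i,j}\ne0}\rho^{\ord_\varpi(x_{i,j})}(i),
\]
and put $\vv_{(I,\beta)}=\sum_{i\in I}\varpi^{\beta(i)}\ee_{i,1}$. We use two results from \cite[\S3.3]{Pagano}.
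\begin{itemize}
\item[(P1)] Each orbit in $\varpi\MM$ of the group of filtered automorphisms of $\MM$ contains exactly one vector $\vv_{(I,\beta)}$.
\item[(P2)] Let $U$ be a complete filtered $R$-module whose graded pieces are $f$-dimensional over $\F_Q$, with $\varpi U_i\subseteq U_{\rho(i)}$. Suppose that the induced map $U_i/U_{i+1}\to U_{\rho(i)}/U_{\rho(i)+1}$ is bijective for $i\ne e^*/Q$, and has a one-dimensional kernel for $i=e^*/Q$. Then $U\simeq\MM/R\vv_{(I,\beta)}$, with the quotient filtration, for a unique admissible $(I,\beta)$.
\end{itemize}
Applying (P2) to $U_\bullet(L)$, for $L\ni\zeta_p$, defines $(I_L,\beta_L)$. The orbits attached to admissible jump sets make up the set of $\vv\in\varpi\MM$ with $\wt(\vv)=e^*$. We call these vectors \emph{admissible}.

For admissible $(I,\beta)$, $1\le s\le\min\beta$ and $n\ge1$, put
\[
\gamma_n^s(I,\beta)=\min\{\rho^{\beta(i)-s}(i): i\in I,\ \beta(i)<n+s\},\qquad\min\emptyset=\infty.
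\]

\begin{lemma}\label{lem:depth}
Let $\vv$ lie in the orbit of $\vv_{(I,\beta)}$, with $(I,\beta)$ admissible, and let $U=\MM/R\vv$. For $s\ge1$ the following are equivalent: $s\le\min\beta$; $\vv\in\varpi^s\MM$; some $\lambda\in U$ has annihilator $\varpi^sR$. For any such $\lambda$ and all $n\ge1$,
\[
\sup_{y\in U}\wt(\lambda-\varpi^ny)=\sup_{y\in\MM}\wt(\varpi^{-s}\vv-\varpi^ny)=\gamma_n^s(I,\beta).
\]
\end{lemma}
\begin{proof}
We may take $\vv=\vv_{(I,\beta)}$. The torsion of $U$ is cyclic, generated by the class of $\varpi^{-\min\beta}\vv$. This gives the equivalences, and shows that every lift of $\lambda$ is a unit multiple of $\varpi^{-s}\vv$. The first equality follows. In the second supremum the coordinates divisible by $\varpi^n$ can be removed, and the valuations of the other coordinates cannot be changed.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $(I,\beta)$ be admissible. Put $s=\min\beta$, $N=\beta(\min I)-s$, $\gamma_n=\gamma_n^s(I,\beta)$, and $n_i=\beta(i)-s+1$ for $i\in I$. The sequence $(\gamma_n)$ is non-increasing and takes a new value exactly at the indices $n_i$, where $\gamma_{n_i}=Q^{\beta(i)-s}i$. In particular
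\[
e^*\ge\max I=\gamma_1\ge\dots\ge\gamma_N>e^*/Q^s\quad\text{if }N\ge1,
\]
and $(s,\gamma_1,\dots,\gamma_N)$ determines $(I,\beta)$ among admissible jump sets.
\end{lemma}
\begin{proof}
The map $i\mapsto\rho^{\beta(i)-s}(i)$ is strictly increasing on $I$. Its largest value is $\max I\le e^*$, so it equals $Q^{\beta(i)-s}i$. The minimum defining $\gamma_n$ is attained at the least $i$ with $n_i\le n$. For $i=\min I$ we have $n_i=N+1$ and the value is $e^*/Q^s$. All the assertions follow.
\end{proof}

\section{Chains}\label{sec:chains}
In this section we compute the mass of the fields meeting a polydisc of a special shape. Here and in Section \ref{sec:polydiscs}, $K$ is any local field.

\subsection{Preliminaries}
Let $\OO$ be the valuation ring of $\Kb$ and $\mm$ its maximal ideal. Write $x\sim y$ if $x/y\in1+\mm$. Note that $x^p\sim y^p$ implies $x\sim y$. Put $\eps=v(p)/(p-1)$, which is $\infty$ in characteristic $p$. By the binomial formula, $v((1+z)^p-1)=pv(z)$ if $v(z)<\eps$, and $v((1+z)^p-1)\ge p\eps$ otherwise. Hence for $x,y\in\Kb^*$ and real $t$ with $0<t\le\eps$,
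\begin{equation}\label{eq:F}
v(x/y-1)\ge t\iff v(x^p/y^p-1)\ge pt.
\end{equation}

\begin{lemma}\label{lem:tower}
Let $K'\subset\Kb$ be a finite separable extension of $K$. No field in $\Sigma_d(K)$ contains $K'$ unless $K'/K$ is totally ramified and $d'=d/[K':K]$ is an integer. In that case the fields containing $K'$ form $\Sigma_{d'}(K')$, and on this set
\[
\mu_{d,K}=\frac{q^{-d'c(K'/K)}}{[K':K]}\,\mu_{d',K'}.
\]
\end{lemma}
\begin{proof}
Transitivity of the different gives $c(L/K)=c(L/K')+d'c(K'/K)$.
\end{proof}

\subsection{Chains and their equations}
Fix $h\ge0$. A polynomial in $K[Y_1,\dots,Y_h]$ is \emph{reduced} if it has degree less than $p$ in each variable. For a non-zero term $M=cY^\alpha$ of such a polynomial put
\[
v(M)=v(c)+\sum_b\alpha_bp^{-b}.
\]
Let the \emph{level} $l(M)$ be the largest $b$ with $\alpha_b\ne0$, or $0$ if $M$ is constant. Then $v(M)$ has exact denominator $p^{l(M)}$, and distinct terms of a reduced polynomial have distinct values of $v$. Given rational numbers $k_1\ge\dots\ge k_h>0$, put $k_0=\infty$. Call a reduced polynomial \emph{$\omega$-flat} if all of its terms satisfy
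\[
v(M)+k_{l(M)}\ge\omega.
\]
We also use the convention $Y_0=\pi$.

\begin{definition}\label{def:chain}
A \emph{chain} of length $h$ consists of elements $\phi_b\sim\pi^{1/p^b}$ of $\Kb$ and rational numbers $\eps\ge k_1\ge\dots\ge k_h>0$ with the following property. For each $1\le b\le h$, putting $\omega_b=p^{1-b}+pk_b$, there is an $\omega_b$-flat polynomial $G_b$ with
\[
v(\phi_b^p-G_b(\phi))\ge\omega_b.
\]
The polydisc of the chain is $\CC=\{y\in\Kb^h: v(y_b/\phi_b-1)\ge k_b\text{ for all }b\}$.
\end{definition}

If $G$ is $\omega$-flat, then $v(G(y)-G(\phi))\ge\omega$ for all $y\in\CC$. Since $G_b(\phi)\sim\phi_b^p$, the term of least valuation in $G_b$ is $cY_{b-1}$ with $c\sim1$. Flatness then gives
\begin{equation}\label{eq:kdec}
k_{b-1}\ge pk_b.
\end{equation}

\begin{lemma}\label{lem:equations}
Let $y\in\Kb^h$ satisfy $y_b\sim\phi_b$ for all $b$. Then $y\in\CC$ if and only if $v(y_b^p-G_b(y))\ge\omega_b$ for all $b$.
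\end{lemma}
\begin{proof}
If $y\in\CC$, the inequalities follow from \eqref{eq:F} and flatness. Suppose that $y\notin\CC$. Put $z_b=y_b/\phi_b-1$ and $\lambda=\min_bv(z_b)/k_b$, so that $0<\lambda<1$. Let $b$ be the least index at which this minimum is attained. As $v(z_b)<\eps$, we have
\[
v(y_b^p-\phi_b^p)=p^{1-b}+\lambda pk_b<\omega_b.
\]
Let $M$ be a non-constant term of $G_b$. If $v(M)>p^{1-b}$, then
\[
v(M(y)-M(\phi))\ge v(M)+\lambda k_{l(M)}\ge(1-\lambda)v(M)+\lambda\omega_b>p^{1-b}+\lambda pk_b.
\]
Otherwise $M=cY_{b-1}$. The same strict inequality then holds, because $v(z_{b-1})>\lambda k_{b-1}\ge\lambda pk_b$ by the choice of $b$ and \eqref{eq:kdec}. It follows that $v(y_b^p-G_b(y))=p^{1-b}+\lambda pk_b<\omega_b$.
\end{proof}

\subsection{The mass of a chain}
\begin{proposition}\label{prop:chain}
Let $\CC$ be the polydisc of a chain of length $h$. If $p^h\nmid d$, no field in $\Sigma_d(K)$ meets $\CC$. If $p^h\mid d$, then
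\[
\mu_{d,K}\{L: L\text{ meets }\CC\}=\prod_{b=1}^hq^{\lceil dk_b\rceil-\lceil pdk_b\rceil}.
\]
\end{proposition}
\begin{proof}
The first assertion holds because $v(\phi_h)=p^{-h}$. Assume that $p^h\mid d$, and put $n_1=\dots=n_h=p$ and $n_{h+1}=d/p^h$. Add a variable $Y_{h+1}$ with $v(Y_{h+1})=1/d$. Let $V$ be the space of polynomials over $K$ of degree less than $n_b$ in each $Y_b$. Its $d$ monomials have valuations $0,1/d,\dots,(d-1)/d$. For $H\in V$ let $v(H)$ be the least valuation of a term of $H$. Normalize the Haar measures on $V$ and on each $L\in\Sigma_d(K)$ so that $\{v\ge0\}$ has volume $1$. Put
\begin{align*}
\Pi_L&=\{y\in L^{h+1}: y_b\sim\phi_b\text{ for }b\le h,\ v(y_{h+1})=1/d\},\\
\mathcal H&=\{H\in V^{h+1}: v(H_b-Y_{b-1})>p^{1-b}\text{ for }b\le h,\ v(H_{h+1})=p^{-h}\}.
\end{align*}
The set $\Pi_L$ is non-empty because the residue field is perfect. We have
\[
\vol\Pi_L=q^{-1}(1-q^{-1})\prod_{b\le h}q^{-d/p^b-1},\qquad
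\vol\mathcal H=q^{-d/p^h}(1-q^{-1})\prod_{b\le h}q^{-d/p^{b-1}-1},
\]
and therefore $\vol\Pi_L=q^{d-1}\vol\mathcal H$.

For $y\in\Pi_L$, evaluation at $y$ is an isometry $V\to L$. So there is a unique $H=\Theta_L(y)\in\mathcal H$ with $y_b^{n_b}=H_b(y)$ for all $b\le h+1$. The map $\Theta_L$ is $K$-analytic. We claim that evaluation at $y$ gives an isomorphism
\begin{equation}\label{eq:pres}
\OO_K[[Y_1,\dots,Y_{h+1}]]/(Y_b^{n_b}-H_b)_{b\le h+1}\xrightarrow{\ \sim\ }\OO_L.
\end{equation}
Filter the left side by $v$. In the associated graded ring, the relations express each of $\pi,Y_1,\dots,Y_h$ as a scalar times a power of the next variable. So this graded ring is a quotient of $\F_q[Y_{h+1}]$. It maps onto the graded ring of $\OO_L$, which is $\F_q[y_{h+1}]$, and hence maps isomorphically. Both filtrations are complete and separated, so the claim follows.

There are two consequences. First, the pairs $(L',y')$ with $y'\in\Pi_{L'}$ and $\Theta_{L'}(y')=H$ are exactly the $d$ conjugates of $(L,y)$. Second, the determinant of the matrix
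\[
\mathcal J=\big(\partial(Y_b^{n_b}-H_b)/\partial Y_{b'}\big)(y)
\]
generates the Fitting ideal of $\Omega_{\OO_L/\OO_K}$. This ideal is $\mathfrak D_{L/K}$ by \cite[Chapter III, \S7]{SerreLF}.

Differentiating $y_b^{n_b}=H_b(y)$ gives $\mathcal J\cdot dy=(dH)(y)$. So the Jacobian of $\Theta_L$ has constant absolute value $q^{-v_L(\mathfrak D_{L/K})}$. Let $\mathcal H'$ be the union of the images of the $\Theta_L$. For measurable $A\subseteq\mathcal H$, the change of variables formula yields
\begin{equation}\label{eq:cov}
\frac{\vol(A\cap\mathcal H')}{\vol\mathcal H}=\sum_{L\in\Sigma_d(K)}\mu_{d,K}(L)\,\frac{\vol\Theta_L^{-1}(A)}{\vol\Pi_L}.
\end{equation}
Taking $A=\mathcal H$ and using Serre's formula shows that $\mathcal H'$ has full measure.

Now take $A=\{H\in\mathcal H: v(H_b-G_b)\ge\omega_b\text{ for }b\le h\}$. The left side of \eqref{eq:cov} is $\prod_bq^{1-\lceil pdk_b\rceil}$. If $H=\Theta_L(y)$, then $v(H_b-G_b)=v(y_b^p-G_b(y))$. So by Lemma \ref{lem:equations},
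\[
\Theta_L^{-1}(A)=\{y\in\Pi_L:(y_1,\dots,y_h)\in\CC\}.
\]
The relative volume of this set is $\prod_bq^{1-\lceil dk_b\rceil}$ if $L$ meets $\CC$, and $0$ otherwise. Substituting in \eqref{eq:cov} proves the proposition.
\end{proof}

\section{A mass formula for polydiscs}\label{sec:polydiscs}
We prove Theorem \ref{thm:polydisc} by showing that a stable polydisc is met by the same fields as the polydisc of a chain. Let $\DD$ be stable and put $k_b=k_b(\DD)$. The separable closure of $K$ is dense in $\Kb$, so we may take the centre $\xi$ to be separable over $K$.

We use Le Borgne's form of the Ax--Sen--Tate theorem \cite{LeBorgne}: \emph{if $K/\Q_p$ is finite and $x\in\Kb$ satisfies $v(\sigma x-x)\ge A$ for all $\sigma\in\Aut(\Kb/K)$, then $v(x-z)\ge A-\eps$ for some $z\in K$.}

\begin{lemma}\label{lem:rigid}
\emph{(a)} If $P$ is rigid, then $P(\xi)\sim c\pi^a$ with $c\in K^*$ and $a\in\Z[1/p]\cap[0,1)$.

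\emph{(b)} There is an $h\ge0$ with $\eps\ge k_1\ge\dots\ge k_h>0=k_{h+1}$. For $b\le h$ there is a rigid $P_b$ with $P_b(\xi)\sim\pi^{1/p^b}$ and $\pr(P_b)=k_b$. In particular $k_b$ is rational.
\end{lemma}
\begin{proof}
Put $x=P(\xi)$. By stability, for all $\sigma\in\Aut(\Kb/K)$,
\begin{equation}\label{eq:conj}
v(\sigma x-x)\ge\osc(P).
\end{equation}

(a) For some $j$ we have $x^{p^j}\sim\tau$, where $\tau^m\in\pi^\Z$ for some $m$ prime to $p$. By \eqref{eq:conj}, the $m$-th root of unity $\sigma\tau/\tau$ is $\sim1$, so it equals $1$. Thus $\tau\in K$. As the residue field is perfect, taking $p^j$-th roots gives (a).

(b) The $k_b$ are non-increasing by definition. They vanish for large $b$ because $x\in K(\xi)$. If $v(x)\notin\Z$, then $v(x-z)\le v(x)$ for all $z\in K$. In characteristic $0$, Le Borgne's theorem and \eqref{eq:conj} then give $\pr(P)\le\eps$. In characteristic $p$, the precision $\pr(P)$ is still bounded. Indeed $\min_\sigma v(\sigma x-x)$ and $\max_{z\in K}v(x-z)$ define two norms on the finite-dimensional quotient space $K(\xi)/K$, and these norms are equivalent.

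If $P_\alpha\in K(\xi)$ are the Taylor coefficients of $P$ at $\xi$, then
\begin{equation}\label{eq:gauss}
\osc(P)=\min_{\alpha\ne0}\big(v(P_\alpha)+\alpha\cdot m\big).
\end{equation}
So the precisions lie in a discrete subgroup of $\Q$, and each positive $k_b$ is attained by some $P$. By (a), we can choose $j\ge1$ and $c\in K^*$ with $cP(\xi)^j\sim\pi^{1/p^b}$. Since $\pr(cP^j)\ge\pr(P)$, we may take $P_b=cP^j$.
\end{proof}

Write $\mathbf P=(P_1,\dots,P_h)$ and $\phi=\mathbf P(\xi)$. Flatness will refer to the numbers $k_b$.

\begin{lemma}\label{lem:division}
Let $P\in K[X_1,\dots,X_N]$, and let $\omega\le\osc(P)$ be a real number. Then there is an $\omega$-flat polynomial $G$ with $v(P(y)-G(\mathbf P(y)))\ge\omega$ for all $y\in\DD$.
\end{lemma}
\begin{proof}
If $v(P(\xi))\ge\omega$, take $G=0$. Otherwise $P$ is rigid, and $P(\xi)\sim c\pi^a$ as in Lemma \ref{lem:rigid}(a). Let $p^l$ be the denominator of $a$. By the definition of $k_l$, with $k_0=\infty$, we have $k_l\ge\pr(P)>0$. In particular $l\le h$. Let $M=cY^\alpha$, where $\alpha$ is the sequence of base $p$ digits of $a$. Then $M(\phi)\sim P(\xi)$ and
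\[
\osc(M(\mathbf P))\ge v(M)+k_l\ge\osc(P)\ge\omega.
\]
So $M$ is $\omega$-flat. The polynomial $P-M(\mathbf P)$ still has $\osc\ge\omega$, and its value at $\xi$ has larger valuation than $P(\xi)$. Repeat the step with this polynomial. As long as the valuation is below $\omega$ it lies in $p^{-h}\Z$, so the process stops. The sum of the terms $M$ is the required $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polydisc}]
By \eqref{eq:F} we have $\osc(P_b^p)\ge p^{1-b}+pk_b$. Applying Lemma \ref{lem:division} to $P_b^p$ shows that the $\phi_b$ and $k_b$ form a chain. Let $\CC$ be its polydisc. Applying the lemma to $X_n$ gives $m_n$-flat polynomials $A_n$ with
\begin{equation}\label{eq:An}
v(y_n-A_n(\mathbf P(y)))\ge m_n\qquad(y\in\DD).
\end{equation}
Now $\mathbf P$ maps $\DD$ into $\CC$. By \eqref{eq:An} and flatness, $(A_1,\dots,A_N)$ maps $\CC$ into $\DD$. Both maps are defined over $K$, so a field meets $\DD$ if and only if it meets $\CC$. The theorem follows from Proposition \ref{prop:chain}, since $p^h\mid d$ is equivalent to $k_{r+1}=0$.
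\end{proof}

\section{Elementary divisors}\label{sec:minors}
In this section $K/\Q_p$ is finite, and we prove Theorem \ref{thm:depths}. The point is to identify the numbers $k_b(\DD)$ with elementary divisors of a rescaling of $Z$.

\subsection{The polydisc of a unit}
\begin{lemma}\label{lem:roots}
Let $x\in K_w^*$.

\emph{(a)} There is $y\in K_{w+1}$ with $v(y^p/x-1)\ge v(p)$.

\emph{(b)} For every $t<p\eps$ there are $w'$ and $y\in K_{w'}$ with $v(y^p/x-1)\ge t$.

Consequently elements $\xi_n$ satisfying \eqref{eq:xi} exist.
\end{lemma}
\begin{proof}
For (a), take $p$-th roots term by term in the Teichm\"uller expansion of $x$. For (b), suppose that $x=y^p(1+z)$ with $v(z)\ge t'>0$ and $z\ne0$. Apply (a) to $z$ to obtain $z'$. Then $v((1+z')^p-(1+z))\ge v(p)+t'/p$. Replacing $y$ by $y(1+z')$ thus replaces $t'$ by $v(p)+t'/p$, and the iterates of this map tend to $p\eps$. Finally $t_1/d<p\eps$. Starting from $\xi_0=u$, choose $\xi_n$ with $v(\xi_n^p/\xi_{n-1}-1)\ge t_1/d$.
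\end{proof}

Put $m_n=t_n/(dp^n)$, so that $0<m_n<\eps$ and $m_{n-1}\ge pm_n$. By \eqref{eq:F} and \eqref{eq:xi}, the polydisc with centre $\xi$ and radii $m_n$ is
\[
\DD=\{y\in\Kb^N: v(y_n^{p^n}-u)\ge t_n/d\text{ for all }n\}.
\]
It is stable, and $\Phi_{d,K}(u;t)$ is the mass of the fields meeting it. By \eqref{eq:F} again, with $y_0=u$, we have
\begin{equation}\label{eq:frob}
v(y_n^p-y_{n-1})\ge pm_n\qquad(y\in\DD).
\end{equation}
By Theorem \ref{thm:polydisc}, it remains to prove \eqref{eq:minors} for $k_b=k_b(\DD)$.

We keep the notation $h$, $\mathbf P$, $\phi$, $G_b$, $A_n$ of Sections \ref{sec:chains} and \ref{sec:polydiscs}. Note that $\phi_b\in K_w$, so $h\le w$. Choose $\kappa_b,\tau_n\in\Kb$ with $v(\kappa_b)=k_b$ and $v(\tau_n)=m_n$. Write $\partial x=(\partial_1x,\dots,\partial_wx)$. Since the basis elements $\pi^a$ have distinct valuations modulo $\Z$, we have $\partial x\in x\OO^w$. For the same reason
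\[
\delta_c(x):=\min_{b>c}v(\partial_bx)=\max_{z\in K_c}v(x-z)\qquad(x\in K_w,\ 0\le c\le w).
\]
Put $\eta=1-1/p$.

\begin{lemma}\label{lem:approx}
For $1\le b\le h$ we have $\delta_b(\phi_b)\ge p^{-b}+\eta k_b$.
\end{lemma}
\begin{proof}
We use induction on $b$. Let $M$ be a term of $G_b$, of level $l$. If $l\ge b$, then flatness gives $v(M)\ge p^{1-b}+(p-1)k_b$. If $1\le l<b$, the induction hypothesis gives
\[
\delta_{b-1}(M(\phi))\ge v(M)+\eta k_l\ge(1-\eta)p^{1-b}+\eta\omega_b=p^{1-b}+(p-1)k_b.
\]
If $l=0$, then $M\in K$. So there is $z\in K_{b-1}$ with $v(\phi_b^p/z-1)\ge(p-1)k_b$. Since $(p-1)k_b\le v(p)$, Lemma \ref{lem:roots}(a) gives $y\in K_b$ with $v(\phi_b^p/y^p-1)\ge(p-1)k_b$. Now apply \eqref{eq:F}.
\end{proof}

\subsection{Two lattices}
Let $\ee_1,\dots,\ee_w$ be the standard basis of $\OO^w$, and put $\ell_b=\partial\phi_b/\phi_b\in\OO^w$. Since $\phi_b\sim\pi^{1/p^b}$, we have $\ell_b\equiv\ee_b\bmod\mm$. By Lemma \ref{lem:approx}, the entries of $\ell_b$ in the positions after $b$ have valuation at least $\eta k_b$. Define
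\[
\Lambda=\OO^w+\sum_{b=1}^h\OO\,\kappa_b^{-1}\ell_b,\qquad
\Lambda_Z=\OO^w+\sum_{n=1}^N\OO\,\tau_n^{-1}\partial\xi_n,\qquad
\Lambda^-=\OO^w+\mm\Lambda.
\]
The vectors $\ell_1,\dots,\ell_h,\ee_{h+1},\dots,\ee_w$ form a basis of $\OO^w$. Therefore
\begin{equation}\label{eq:quot}
\Lambda/\OO^w\simeq\bigoplus_{b=1}^h\OO/\kappa_b\OO,
\end{equation}
and the $\kappa_b^{-1}\ell_b$ form a basis of $\Lambda/\Lambda^-$ over $\OO/\mm$. We shall prove that $\Lambda_Z=\Lambda$.

\begin{lemma}\label{lem:leibniz}
If $M=cY^\alpha$ is a reduced term of level $b\ge1$, then
\[
\kappa_b^{-1}\,\frac{\partial(M(\phi))}{M(\phi)}\equiv\alpha_b\,\kappa_b^{-1}\ell_b\pmod{\Lambda^-}.
\]
\end{lemma}
\begin{proof}
Let $j<b$. Then $\kappa_b^{-1}\ell_j\in\mm\Lambda$, because $k_j>k_b$. The entries of this vector after position $j$ are integral, because $\eta k_j\ge(p-1)k_b\ge k_b$ by \eqref{eq:kdec}. As the $j$-th entry of $\ell_j$ is a unit, induction on $j$ shows that
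\begin{equation}\label{eq:ej}
\kappa_b^{-1}\ee_j\in\Lambda^-\qquad(j<b).
\end{equation}

Next, for $x,y\in K_w$ and every $j$ we have
\begin{equation}\label{eq:leib}
v\big(\partial_j(xy)-x\,\partial_jy-y\,\partial_jx\big)\ge\min\{v(pxy),\ \delta_j(x)+\delta_j(y)\}.
\end{equation}
By bilinearity it suffices to check this for $x=\pi^a$ and $y=\pi^{a'}$. The $j$-th digit of $a+a'$ is congruent to $a_j+a'_j$ modulo $p$ unless there is a carry into position $j$. A carry requires that neither $x$ nor $y$ lies in $K_j$, and then $\delta_j(x)+\delta_j(y)=v(xy)$. This proves \eqref{eq:leib}.

Let $j\ge b$. By Lemma \ref{lem:approx}, every product $x$ of elements among $\phi_1,\dots,\phi_b$ satisfies $\delta_j(x)\ge v(x)+\eta k_b$. Repeated use of \eqref{eq:leib} shows that the $j$-th entry of
\[
\frac{\partial(M(\phi))}{M(\phi)}-\sum_{b'\le b}\alpha_{b'}\ell_{b'}
\]
has valuation at least $\min\{v(p),2\eta k_b\}\ge k_b$. The entries in the positions $j<b$ are integral. By \eqref{eq:ej}, this vector lies in $\kappa_b\Lambda^-$. Finally $\kappa_b^{-1}\ell_{b'}\in\Lambda^-$ for $b'<b$, which gives the lemma.
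\end{proof}

For $n\le N$ and $b\le h$ put
\[
\lambda_{nb}=\sum_M\alpha_b(M)\,M(\phi)\,\kappa_b/\tau_n,
\]
where $M$ runs over the terms of $A_n$ of level $b$, and $\alpha_b(M)$ is the exponent of $Y_b$ in $M$. Each summand lies in $\OO$, by flatness. From \eqref{eq:An} and Lemma \ref{lem:leibniz} we obtain $\Lambda_Z\subseteq\Lambda$ and
\begin{equation}\label{eq:rows}
\tau_n^{-1}\partial\xi_n\equiv\sum_{b=1}^h\lambda_{nb}\,\kappa_b^{-1}\ell_b\pmod{\Lambda^-}.
\end{equation}

\begin{lemma}\label{lem:rank}
The matrix $(\lambda_{nb})$ has rank $h$ modulo $\mm$.
\end{lemma}
\begin{proof}
We may assume that $h\ge1$. By Theorem \ref{thm:polydisc} there are $L\in\Sigma_{p^h}(K)$ and $y\in\DD\cap L^N$. Put $\psi=\mathbf P(y)$, so that $\psi_b\sim\phi_b$. Let $\mathcal X$ be the set of $K$-embeddings $L\to\Kb$. For $x\in L$ let $\Delta x$ be the function $\sigma\mapsto\sigma x-x$ on $\mathcal X$. Put
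\[
z_n=\Delta y_n/\tau_n,\qquad \chi_b=\Delta\psi_b/(\kappa_b\psi_b),\qquad \mathcal A=\OO[z_1,\dots,z_N].
\]
Since $\DD$ is stable, the $z_n$ take values in $\OO$. So they are integral over $\OO$, and $\mathcal A$ is a finitely generated torsion-free $\OO$-module, hence free. Expanding $P_b$ at $y$ and using \eqref{eq:gauss} shows that $\chi_b\in\mathcal A$. As $\psi_h$ is a uniformizer of $L$, the function $\chi_h$ separates the points of $\mathcal X$. Thus $\mathcal A$ has rank $p^h$.

For a reduced term $M=cY^\alpha$ of level $b\ge1$ we have
\begin{equation}\label{eq:DM}
\Delta(M(\psi))=M(\psi)\Big(\prod_{j\le b}(1+\kappa_j\chi_j)^{\alpha_j}-1\Big)\in M(\psi)\,\kappa_b\,(\alpha_b\chi_b+\mm\mathcal A).
\end{equation}
Every $x\in L$ is a sum of values $M(\psi)$ of reduced terms with $v(M)\ge v(x)$. Therefore
\begin{equation}\label{eq:Dx}
\Delta x\in x\,\mm\mathcal A\qquad(x\in L).
\end{equation}
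Combining \eqref{eq:An}, \eqref{eq:DM} and \eqref{eq:Dx}, and using $M(\psi)\sim M(\phi)$, we get
\[
z_n\equiv\sum_b\lambda_{nb}\chi_b\pmod{\mm\mathcal A}.
\]
Let $W$ be the span of the $z_n$ in $\mathcal A/\mm\mathcal A$. Then $\dim W$ is at most the rank of $(\lambda_{nb})$ modulo $\mm$.

Since $m_n<\eps$, the binomial formula gives $\Delta(y_n^p)/\tau_n^p\equiv z_n^p$ modulo $\mm\mathcal A$. Apply \eqref{eq:Dx} to $x=y_n^p-y_{n-1}$ and use \eqref{eq:frob}. This gives $z_1^p\equiv0$, and
\[
z_n^p\equiv(\tau_{n-1}/\tau_n^p)\,z_{n-1}\pmod{\mm\mathcal A}\qquad(n\ge2),
\]
where $\tau_{n-1}/\tau_n^p\in\OO$. So $W$ is closed under $p$-th powers. It also generates the algebra $\mathcal A/\mm\mathcal A$, which is therefore spanned by the monomials in a basis of $W$ with exponents less than $p$. Hence $p^h\le p^{\dim W}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depths}]
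By \eqref{eq:rows} and Lemma \ref{lem:rank} we have $\Lambda=\Lambda_Z+\mm\Lambda$. Nakayama's lemma gives $\Lambda=\Lambda_Z$. Let $f_1\le f_2\le\cdots$ be the valuations of the non-zero entries in the Smith normal form, over the valuation ring $\OO$, of the matrix $(\tau_n^{-1}\partial_b\xi_n)$. Then $f_1+\dots+f_j$ is the least valuation of a $j\times j$ minor, namely
\[
f_1+\dots+f_j=\min_{|S|=j}\Big(\nu(S)-\sum_{n\in S}m_n\Big).
\]
Comparing $\Lambda_Z/\OO^w$ with \eqref{eq:quot} shows that $-k_1,\dots,-k_h$ are exactly the negative $f_j$. This is \eqref{eq:minors}.
\end{proof}

\section{A mass formula for $U_1$ over an arbitrary base}
It remains to pass from lower bounds on the depths to exact jump sets.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Section \ref{sec:jump} with $R=\Z_p$. By Lemma \ref{lem:gamma}, the numbers $s$, $N$, $\gamma_n$ defined there agree with those of the introduction. For $L\ni\zeta_{p^s}$ write $g_n=g_n(\zeta_{p^s},L)$. This is a non-increasing sequence in $\Z\cup\{\infty\}$, and $g_n=\gamma_n^s(I_L,\beta_L)$ by Lemma \ref{lem:depth}.

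We claim that $L$ has jump set $(I,\beta)$ if and only if $\zeta_{p^s}\in L$ and $g_n=\gamma_n$ for all $n\le N$. Necessity is clear. Conversely, these conditions give $s\le\min\beta_L\le s+N$. If $\min\beta_L>s$, then $N\ge1$ and $g_1=\infty$, a contradiction. So $\min\beta_L=s$, and the claim follows from Lemma \ref{lem:gamma}.

Put $I'=I\setminus\{\min I\}$. For $J\subseteq I'$ let $B_J$ be the set of $L\in\Sigma_d(K)$ such that $\zeta_{p^s}\in L$ and $g_n\ge t_n^J$ for all $n\le N$. Thus $B_\emptyset$ is defined by $g_n\ge\gamma_n$, and $B_J$ is the subset of $B_\emptyset$ on which $g_{n_i}>\gamma_{n_i}$ for all $i\in J$. The sequence $\gamma_1,\dots,\gamma_N$ consists of constant blocks, which begin at the $n_i$ with $i\in I'$. As $(g_n)$ is non-increasing, equality at the beginning of a block forces equality throughout the block. So the fields with jump set $(I,\beta)$ form the set
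\begin{equation}\label{eq:stratum}
B_\emptyset\setminus\bigcup_{i\in I'}B_{\{i\}}.
\end{equation}
By inclusion and exclusion, it suffices to show that $\mu_{d,K}(B_J)=\mu_J$.

The sequence $t^J$ is positive and non-increasing by Lemma \ref{lem:gamma}. If $e^*\notin J$, then $t_1^J<e^*$, and the equality follows from Lemma \ref{lem:tower} applied to $K^{(s)}$.

Suppose that $e^*\in J$. The condition for $n=1$ reads $g_1>e^*$. All units in $U_{e^*+1}(L)$ are $p$-th powers, so this means that $\zeta_{p^{s+1}}\in L$. For $n\ge2$ we have $t_n^J<e^*$, and \eqref{eq:F} shows that $g_n\ge t_n^J$ is equivalent to $g_{n-1}(\zeta_{p^{s+1}},L)\ge t_n^J/p$. The equality now follows from Lemma \ref{lem:tower} applied to $K^{(s+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:occur}]
Every field has positive mass, which gives the first assertion. The conditions in the second are necessary by \eqref{eq:stratum}. Suppose that they hold. By Theorem \ref{thm:depths}, the ratio $\mu_{\{i\}}/\mu_\emptyset$ is $0$ or a power of $q$ when $i\ne e^*$. It is $0$ or a power of $p$ when $i=e^*$, since $[K^{(s+1)}:K^{(s)}]$ divides $p$. Each ratio is less than $1$, so their sum is at most $(|I|-1)/q+1/2<1$. Hence the set \eqref{eq:stratum} has positive mass.
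\end{proof}

\begin{remark}
An unramified extension of $K$ does not change $Z$. So if $\zeta_{p^s}\in K$ and $e^*\notin I$, a single polynomial in $\Z[q^{-1}]$ gives the mass of $(I,\beta)$ over all unramified extensions of $K$.
\end{remark}

\section{The jump set of the base is not enough}
We prove Theorem \ref{thm:example} by a direct calculation, independent of Sections \ref{sec:chains} to \ref{sec:minors}.

Let $L/\Q_p$ be totally ramified of degree $e_L$, with uniformizer $x$. Then $\OO_L/p=\F_p[x]/(x^{e_L})$, and the $p^n$-th powers in this ring are the polynomials in $x^{p^n}$. So if the expansion of a principal unit $u$ modulo $p$ contains an exponent not divisible by $p^n$, then $g_n(u,L)$ is the least such exponent.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $K_\pm=\Q_p(\zeta_p,\pi)$, where $\pi$ is a solution of positive valuation of
\[
\zeta_p=1+\pi^{p^2}+\pi^{p^2+p}\pm\pi^{p^2+p+1}.
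\]
By the Newton polygon, $K_\pm/\Q_p(\zeta_p)$ is totally ramified of degree $p^2$, with uniformizer $\pi$. Since $p^2(p-1)>p^2+p+1$, the first two depths of $\zeta_p$ in either field are $p^2+p+1$ and $p^2+p$. By Lemmas \ref{lem:depth} and \ref{lem:gamma}, both fields have the jump set with $I=\{1,p+1,p^2+p+1\}$ and values $3,2,1$ of $\beta$. Hence $U_\bullet(K_+)\simeq U_\bullet(K_-)$.

Put $T=p^3+p^2+p+1$, which is less than $p^3(p-1)$. Consider the admissible jump set $I=\{1,T\}$, with $\beta(1)=4$ and $\beta(T)=1$. A field $L\in\Sigma_p(K_\pm)$ has this jump set exactly when $g_n(\zeta_p,L)=T$ for $n=1,2,3$. Choose a uniformizer $x$ of $L$ with $\pi\equiv x^p(1+cx+\cdots)\bmod p$, where $c\in\F_p$. Substituting gives
\[
\zeta_p\equiv1+x^{p^3}+(c+1)x^{p^3+p^2}+(c\pm1)x^{p^3+p^2+p}\pm c\,x^T\pmod{x^{T+1}}.
\]
So the jump set occurs exactly when $c+1=c\pm1=0$. Over $K_-$ this is impossible, since $p$ is odd. Over $K_+$ it is achieved by the extension defined by $x^p-x^{p+1}=\pi$ with $v(x)>0$.
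\end{proof}

\begin{remark}
Take $u=\zeta_p$ and the termwise roots $\xi_n$ described after \eqref{eq:xi}. The minor of $Z$ with rows $2,3$ and columns $1,2$ is $(1\mp1)\pi^{1+2/p+1/p^2}$ plus terms of larger valuation. The other minors with these rows have larger valuation. So the two fields are distinguished by $\nu(\{2,3\})$.
\end{remark}

\section{Lubin--Tate groups}
In this section we prove Theorem \ref{thm:LT} by exhibiting a chain directly.

Let $\F_Q$ be the residue field of $E$, with $Q=p^a$, so that $q=Q^f$. All Lubin--Tate groups for $\varpi$ are isomorphic over $R$, so we may assume that $[\varpi](X)=\varpi X+X^Q$. Choose $\lambda_1\ne0$ with $[\varpi]\lambda_1=0$, and $\lambda_{j+1}$ with $[\varpi]\lambda_{j+1}=\lambda_j$. For $L\in\Sigma_d(K)$ we have $e=v_L(\varpi)=(Q-1)d$ and $e^*=Qd$. The shape of $[\varpi]$ shows that $\mathcal F(\mm_L)$, filtered by the powers of $\mm_L$, satisfies the hypotheses of (P2). The kernel at $i=d$ is spanned by the class of $\lambda_1$.

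\begin{proof}[Proof of Theorem \ref{thm:LT}]
Fix an admissible $(I,\beta)$, with $s$, $N$, $\gamma_n$ as in Lemma \ref{lem:gamma}. Put
\[
d'=d/Q^{s-1}=e^*/Q^s=Q^N\min I.
\]
Let $B$ be the set of admissible $(I',\beta')$ with $\min\beta'\ge s$ and $\gamma^s_n(I',\beta')\ge\gamma_n$ for all $n\le N$. Order the finitely many admissible jump sets lexicographically by their invariants $(s,\gamma_1,\gamma_2,\dots)$. Then $(I,\beta)$ is the least element of $B$. By descending induction it suffices to show that the two measures agree on every such $B$. We show that both give $\theta q^{-c}$, where
\[
\theta=Q^{1-s}q^{-(s-1)e+d-d'},\qquad
c=\sum_{n=1}^N\#\{j\in\Z: d'<j<\gamma_n,\ Q^{n-1}\mid j,\ Q^n\nmid j\}.
\]

\emph{Vectors.} Expand the coordinates of $x\in\MM$ in $\varpi$-adic digits. The digit in position $m$ of a coordinate with index $i$ has weight $\rho^m(i)$. For each $1\le j<e^*$ there are exactly $f$ digits of weight $j$, and their position is the exponent of $Q$ in $j$. Thus $\{\wt=j\}$ has volume $q^{1-j}(1-q^{-1})$.

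The admissible vectors form the set $\varpi\{\wt=d\}$, and those in $\varpi^s\MM$ form $\varpi^s\{\wt=d'\}$. Since $\MM$ has rank $fe+1$, the ratio of these volumes is $\theta$. By Lemma \ref{lem:depth}, for $x$ of weight $d'$ the jump set of $\varpi^sx$ lies in $B$ exactly when, for each $n\le N$, all digits of $x$ of position less than $n$ and weight less than $\gamma_n$ vanish. As $(\gamma_n)$ is non-increasing and $Q^N\mid d'$, this asks for the vanishing of the digits of the $c$ weights counted above. It has probability $q^{-c}$.

\emph{Fields.} By Lemma \ref{lem:depth}, the inequality $\min\beta'\ge s$ says that $L$ contains $K'=K(\lambda_s)$. The extension $K'/K$ is totally ramified of degree $Q^{s-1}$, with different generated by $\varpi^{s-1}$. So $d'c(K'/K)=(s-1)e-d+d'$, and this event has mass $\theta$ by Lemma \ref{lem:tower}.

We now work over $K'$ in degree $d'$, with uniformizer $\pi=\lambda_s$ and $v(\pi)=1$. Put
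\[
m_n=\frac{\gamma_n}{d'Q^n},\qquad k'_n=m_n-Q^{-n}\qquad(1\le n\le N).
\]
By Lemma \ref{lem:gamma} we have $k'_n>0$, $k'_{n-1}\ge Qk'_n$, and $m_n\le v(\varpi)/(Q-1)$. If $0<v(z)<v(\varpi)/(Q-1)$, then $v([\varpi]z)=Qv(z)$. If $v(z)\ge v(\varpi)/(Q-1)$, then $v([\varpi]z)\ge Qv(\varpi)/(Q-1)$. So, by Lemma \ref{lem:depth}, the remaining conditions say that for each $n\le N$ some $y\in L$ satisfies $v(y-\lambda_{s+n})\ge m_n$.

Define
\[
\phi_{an-j}=\lambda_{s+n}^{p^j},\qquad k_{an-j}=p^jk'_n\qquad(1\le n\le N,\ 0\le j<a).
\]
We check that this is a chain of length $aN$. We have $\phi_b\sim\pi^{1/p^b}$ and $k_{b-1}\ge pk_b$. For $N\ge1$ we also have
\[
k_1<\frac{Q\,v(\varpi)}{p(Q-1)}\le\eps.
\]
Take $G_b=Y_{b-1}-\varpi Y_{an}$ if $b=a(n-1)+1$ for some $n$, and $G_b=Y_{b-1}$ otherwise. Then $\phi_b^p=G_b(\phi)$. The term $Y_{b-1}$ is $\omega_b$-flat because $k_{b-1}\ge pk_b$. In the first case $\omega_b=Qm_n\le v(\varpi)+m_n$, so the term $\varpi Y_{an}$ is $\omega_b$-flat as well.

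By \eqref{eq:F}, the conditions on $L$ say exactly that $L$ meets the polydisc of this chain. Since $p^{aN}\mid d'$, Proposition \ref{prop:chain} gives the mass $q^{-c'}$. The exponent telescopes to
\[
c'=\sum_{n=1}^N\Big(\Big\lceil\frac{\gamma_n-d'}{Q^{n-1}}\Big\rceil-\Big\lceil\frac{\gamma_n-d'}{Q^n}\Big\rceil\Big)=c.
\]
This proves that the two measures agree.

Finally, by Lemma \ref{lem:depth}, a sufficiently small change of an admissible vector alters neither $s$ nor $\gamma_1,\dots,\gamma_N$. So each admissible orbit is open and has positive measure, and every admissible jump set occurs.
\end{proof}

\end{document}
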